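\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\GL}{\mathit{GL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\title[Circle symmetry and Smale invariants]
{Circle symmetry and Smale invariants for the Ekholm--Takase immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The boundary of a thin tube around a $2$-sphere immersed in $4$-space with normal Euler number $2n>0$ is covered by an immersed $3$-sphere $g_n$. Ekholm and Takase found the Smale invariant of $g_n$ by counting singularities of a map of a $4$-manifold. We obtain it directly from the definition. Up to homotopy, the differential of $g_n$ is equivariant for the Hopf circle action with weights $1+n$ and $1-n$, and the class of an equivariant map in $\pi_3(\SO_4)$ is given by the squares of its weights.

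The class of $g_n$ in the stable $3$-stem follows. The argument needs no singularity theory, signatures, or Pontrjagin classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $n>0$ and let $f\colon S^2\to\R^4$ be a self-transverse immersion whose double points, counted with signs, add up to $-n$. By Whitney's formula \cite{whitney}, its oriented normal bundle has Euler number $2n$. The unit normal vectors form a lens space $L(2n,1)$, which carries the boundary orientation from the normal disk bundle. For small $\epsilon>0$, sending a unit normal vector $v$ at $p\in S^2$ to $f(p)+\epsilon v$ defines an immersion $f_{2n}\colon L(2n,1)\to\R^4$. The subject of this note is
\[
g_n=f_{2n}\circ\pi_{2n}\colon S^3\to\R^4,
\]
where $\pi_{2n}\colon S^3\to L(2n,1)$ is the orientation preserving universal covering.

Two invariants are attached to an immersion $g\colon S^3\to\R^4$. The Smale invariant $\Omega(g)\in\pi_3(\SO_4)\approx\Z\oplus\Z$ classifies $g$ up to regular homotopy \cite{smale}. The class of $g$ in the cobordism group of immersions of closed oriented $3$-manifolds into $\R^4$ is an element of the stable $3$-stem $\pi_3^S\approx\Z_{24}$ \cite{wells}. We use the same generators of these groups as \cite{e-t}; they are recalled in Section~\ref{sec:smale}.

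\begin{thm}[Ekholm and Takase {\cite[Theorem~1.1]{e-t}}]\label{t:main}
For every $n>0$,
\[
\Omega(g_n)=\bigl(4n-1,(n-1)^2\bigr)\in\Z\oplus\Z .
\]
The cobordism class of $g_n$ is $2n^2+1\in\Z_{24}\approx\pi_3^S$, and this class is a generator exactly when $3$ divides $n$.
\end{thm}

We give a new proof of Theorem~\ref{t:main} in Section~\ref{sec:main}. The proof in \cite{e-t} expresses $\Omega$ through the normal degree and the Hirzebruch defect. It then expresses the defect through the rank $2$ points of a singular Seifert surface, using Stingley's formula and an immersion of the punctured K3 surface. Finally it constructs such a Seifert surface by perturbing a branched covering. Kinjo \cite{kinjo} applied this method to immersions associated with Dynkin diagrams. Tanabe recovered and extended Kinjo's results \cite{tanabe1}, using the singularity count of N\'emethi and Pint\'er \cite{n-p}, and placed the formula for the defect in a theory of relative Thom polynomials \cite{tanabe2}.

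Our proof takes place on $S^3$ itself. As one goes once around a Hopf fiber, a natural frame along $g_n$ turns $2n$ times in the normal plane of $f$ and twice in the tangent plane. These two numbers determine its homotopy class, because two frames which turn in the same way differ by a map $S^2\to\SO_4$, and $\pi_2(\SO_4)=0$. It therefore suffices to write down one such frame, and this can be done with the maps $(u,v)\mapsto(u^m,v^m)$, which have degree $m^2$.

The use of the quaternion framing of $S^3$ to compute Smale invariants is taken from Ekholm \cite[\S3.3]{ekholm}. Framings lifted from lens spaces to $S^3$ were studied by Kirby and Melvin \cite{k-m} and by Gadgil \cite{gadgil}, and power maps are the classical examples of equivariant maps of spheres. Section~\ref{sec:relations} compares our argument with \cite{k-m,gadgil} and with a theorem of Chern and Spanier \cite{c-s}.

\subsection*{Notational conventions}
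We identify $\R^4$ with the quaternions $\HH$, with positive basis $1,i,j,k$, and put $\C=\R+\R i$. Note that $jz=\bar zj$ and $kz=\bar zk$ for $z\in\C$. The unit spheres of $\C$, of the span of $i,j,k$, and of $\HH$ are $S^1$, $S^2$, and $S^3$. Boundaries, these spheres included, are oriented with the outward normal first. The columns of a real linear map $\HH\to\R^4$ are its values at $1,i,j,k$.

\section{Smale invariants in terms of weights}\label{sec:smale}
We recall the two invariants, and then compute the homotopy class of a frame which is equivariant for the Hopf action.

\subsection{The Smale invariant}\label{subsec:smale}
The group $\GL_4^+$ of real $4\times4$ matrices of positive determinant deformation retracts onto $\SO_4$, so a map $A\colon S^3\to\GL_4^+$ has a class $[A]\in\pi_3(\SO_4)$. Pointwise products satisfy $[AB]=[A]+[B]$, and $[A\circ p]=\deg(p)[A]$ for any map $p\colon S^3\to S^3$. Since $S^3\times S^3$ double covers $\SO_4$, we have $\pi_2(\SO_4)=0$, and $\pi_3(\SO_4)$ is free abelian on the classes of
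\[
\sigma(x)y=xy\quad\text{and}\quad\rho(x)y=xyx^{-1},\qquad x\in S^3,\ y\in\HH,
\]
see \cite[\S22]{steenrod}. The pair $(\alpha,\beta)$ stands for $\alpha[\sigma]+\beta[\rho]$.

The vectors $xi,xj,xk$ form a positive basis of $T_xS^3$. For an immersion $g\colon S^3\to\R^4$, let $\Phi_g\colon S^3\to\GL_4^+$ be the map with columns
\[
\Phi_g(x)=\bigl(N(x),\,dg(xi),\,dg(xj),\,dg(xk)\bigr),
\]
where $N\colon S^3\to\R^4$ is any continuous map which makes the determinant positive. Such maps $N$ form a convex set, so $[\Phi_g]$ depends only on $g$. The Smale invariant is the difference between this class and the corresponding class for the inclusion $S^3\subset\R^4$; see \cite[\S\S3.2--3.3]{ekholm}. For the inclusion, $N(x)=x$ gives the map $\sigma$. Thus
\begin{equation}\label{eq:def}
\Omega(g)=[\Phi_g]-(1,0).
\end{equation}

\subsection{The class in the stable $3$-stem}\label{subsec:cob}
The passage from regular homotopy to cobordism is classical. Under the Pontrjagin--Thom construction, the cobordism class of $g$ is the image of $\Omega(g)$ under
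\[
\pi_3(\SO_4)\longrightarrow\pi_3(\SO)\stackrel{J}{\longrightarrow}\pi_3^S,
\]
and $J$ is onto \cite[p.~180]{hughes}. The first map sends $[\sigma]$ to a generator of $\pi_3(\SO)\approx\Z$ and $[\rho]$ to twice that generator \cite[\S23.6]{steenrod}. Take the image of $[\sigma]$ as $1\in\Z_{24}\approx\pi_3^S$. Then an immersion with Smale invariant $(\alpha,\beta)$ has cobordism class
\begin{equation}\label{eq:cob}
\alpha+2\beta\in\Z_{24}.
\end{equation}

\subsection{A formula for equivariant frames}\label{subsec:weights}
Let $a,b\in\Z$. We say that a continuous map $A\colon S^3\to\GL_4^+$ has \emph{weights} $(a,b)$ if
\[
A(xz)y=A(x)\bigl(z^{a}yz^{-b}\bigr)\qquad\text{for all }x\in S^3,\ z\in S^1,\ y\in\HH.
\]

\begin{prop}\label{p:weights}
If $A$ has weights $(a,b)$, then $[A]=(a^2-b^2,\,b^2)$.
\end{prop}

\begin{proof}
For each $m\in\Z$ there is a map $p_m\colon S^3\to S^3$ with
\[
p_m(xz)=p_m(x)z^m\quad(z\in S^1),\qquad \deg p_m=m^2.
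\]
Indeed, let $p_0=1$, and for $m>0$ and $u,v\in\C$ let
\[
p_m(u+jv)=\frac{u^m+jv^m}{|u^m+jv^m|},\qquad p_{-m}(x)=p_m(x)j.
\]
The equivariance is immediate. In the coordinates $(r,\phi,\psi)=(|v/u|,\arg u,\arg v)$, the map $p_m$ is $(r,\phi,\psi)\mapsto(r^m,m\phi,m\psi)$. So a point with $uv\neq0$ has $m^2$ preimages, all with positive Jacobian. Right multiplication by $j$ is a rotation, so $p_{-m}$ has degree $m^2$ as well.

The map $B$ given by $B(x)y=p_a(x)\,y\,p_b(x)^{-1}$ has the same weights as $A$. Hence $A(x)B(x)^{-1}$ is unchanged when $x$ is replaced by $xz$, that is, $AB^{-1}$ factors through $S^3/S^1\approx S^2$. As $\pi_2(\SO_4)=0$, we get $[A]=[B]$. Finally,
\[
B=(\sigma\circ p_a)\,(\sigma\circ p_b)^{-1}\,(\rho\circ p_b),
\]
and so $[B]=(a^2-b^2)[\sigma]+b^2[\rho]$.
\end{proof}

\section{An explicit equivariant frame along $g_n$}\label{sec:main}
We first write down $g_n$ in terms of the Hopf map, and then read off the weights of its differential.

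The Hopf map $h\colon S^3\to S^2$, $h(x)=xix^{-1}$, has the circles $xS^1$ as fibers. For $x\in S^3$ define $\tau_x\colon\C\to T_{h(x)}S^2$ by
\[
\tau_x(w)=dh_x(xwj)=x(wji-iwj)x^{-1}=-2\,xwkx^{-1}.
\]
The triple $\bigl(h(x),\tau_x(1),\tau_x(i)\bigr)$ is the image of the positive basis $(i,-2k,2j)$ under a rotation, so $\tau_x$ is an orientation preserving isomorphism. Since $kz^{-1}=zk$ for $z\in S^1$,
\begin{equation}\label{eq:tau}
\tau_{xz}(w)=\tau_x(z^2w).
\end{equation}
The normal planes of $f$ have a similar description.

\begin{lem}\label{l:normal}
There are orientation preserving linear isometries $\nu_x$ from $\C$ to the normal plane of $f$ at $h(x)$, depending smoothly on $x\in S^3$, such that
\begin{equation}\label{eq:nu}
\nu_{xz}(v)=\nu_x(z^{2n}v),\qquad z\in S^1.
\end{equation}
The map $x\mapsto\bigl(h(x),\nu_x(1)\bigr)$ is the orientation preserving universal covering of $L(2n,1)$.
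\end{lem}

\begin{proof}
Let $\xi_m$ be the complex line bundle over $S^2$ obtained from $S^3\times\C$ by identifying $(xz,v)$ with $(x,z^mv)$. By \eqref{eq:tau}, $\xi_2$ is isomorphic to $TS^2$ as an oriented plane bundle, so it has Euler number $2$. Hence $\xi_{2n}=\xi_2^{\otimes n}$ has Euler number $2n$. Oriented Euclidean plane bundles over $S^2$ are classified by their Euler numbers, so there is a smooth orientation preserving isometry from $\xi_{2n}$ to the normal bundle of $f$. Let $\nu_x(v)$ be the image of the class of $(x,v)$. Then \eqref{eq:nu} holds.

The map $x\mapsto\bigl(h(x),\nu_x(1)\bigr)$ lies over the identity of $S^2$ and is $z\mapsto z^{2n}$ on each fiber. It is therefore a covering, and it is universal since $S^3$ is simply connected. Its differential takes $xi$ to a positive tangent vector of the normal circle, and takes $xj,xk$ to lifts of the positive basis $\tau_x(1),\tau_x(i)$. Preceded by the outward normal, these three vectors give the orientation of the normal disk bundle. So the covering preserves orientation.
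\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $N(x)=\nu_x(1)\in\R^4$. By Lemma~\ref{l:normal},
\[
g_n(x)=f(h(x))+\epsilon N(x).
\]
Define $A\colon S^3\to\GL_4^+$ by
\[
A(x)(v+wj)=\nu_x(v)+df\bigl(\tau_x(w)\bigr),\qquad v,w\in\C.
\]
The determinant is positive because the oriented normal and tangent planes of $f$ together give the orientation of $\R^4$. By \eqref{eq:tau} and \eqref{eq:nu},
\[
A(xz)(v+wj)=A(x)\bigl(z^{2n}v+z^2wj\bigr)=A(x)\bigl(z^{n+1}(v+wj)z^{n-1}\bigr).
\]
Thus $A$ has weights $(1+n,1-n)$, and Proposition~\ref{p:weights} gives
\[
[A]=\bigl(4n,(n-1)^2\bigr).
\]

We next compare $A$ with $\Phi_{g_n}$. We have $N(x)=A(x)1$. Since $h(xe^{it})=h(x)$ and $N(xe^{it})=\nu_x(e^{2nit})$, we have $dg_n(xi)=2n\epsilon\,A(x)i$. By the definition of $\tau_x$,
\[
dg_n(xj)=A(x)j+\epsilon\,dN(xj),\qquad dg_n(xk)=A(x)k+\epsilon\,dN(xk).
\]
So after dividing its second column by $2n\epsilon>0$, the matrix $\Phi_{g_n}$ formed with this $N$ becomes $A+\epsilon C$, where $C(x)=\bigl(0,0,dN(xj),dN(xk)\bigr)$ does not depend on $\epsilon$. As $S^3$ is compact and $\epsilon$ is small, $A+tC$ has positive determinant for all $t\in[0,\epsilon]$. Hence $N$ is an admissible first column, and $[\Phi_{g_n}]=[A]$. Now \eqref{eq:def} gives
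\[
\Omega(g_n)=\bigl(4n-1,(n-1)^2\bigr).
\]

By \eqref{eq:cob}, the cobordism class of $g_n$ is $4n-1+2(n-1)^2=2n^2+1$ modulo $24$. This number is odd, and modulo $3$ it equals $1$ if $3\mid n$ and $0$ otherwise. So it is prime to $24$ exactly when $3\mid n$.
\end{proof}

\section{Relations to earlier work}\label{sec:relations}
Nothing in this section is needed for the proof.

The weights $1\pm n$ are half the sum and half the difference of the tangent and normal Euler numbers of $f$. By the theorem of Chern and Spanier \cite{c-s}, they are also, up to sign conventions, the degrees of the two components of the Gauss map of $f$ into the Grassmannian $S^2\times S^2$ of oriented planes in $\R^4$.

For $n=1$, which is the immersion considered by Milnor \cite[\S IV]{milnor}, the second weight vanishes. The model in Proposition~\ref{p:weights} is then $\sigma\circ p_2$, and $\Omega(g_1)=4[\sigma]-[\sigma]=(3,0)$. This agrees with the value for the diagram $A_1$ in \cite[Theorem~1.1]{kinjo}.

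Gadgil \cite{gadgil} compares framings lifted from a quotient of $S^3$ by a finite group with a Lie framing of $S^3$. Equivariance under a finite group determines only a residue class, since a framing can be altered inside a ball in the quotient. In Proposition~\ref{p:weights} the whole circle acts and the quotient is $2$-dimensional, so no such ambiguity remains.

\begin{rem}
One can also avoid singular Seifert surfaces by means of Kirby and Melvin's covering formula. Let $D$ and $H$ denote the normal degree and the Hirzebruch defect. The immersion $f_{2n}$ extends to an immersion of the normal disk bundle, which has Euler characteristic $2$ and signature $1$. So \cite[Theorems~2.2 and~2.5]{k-m} give
\[
D(g_n)=4n,\qquad H(g_n)=-6n+3\delta,
\]
where $\delta$ is the signature defect of the covering $\pi_{2n}$. This route rests on the signature theorem. To complete it one needs the value of $\delta$, for which \cite{k-m} uses the $G$-signature theorem, and also the conversion formula \cite[\S2.1]{e-t}
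\[
\Omega=\Bigl(D-1,\ \tfrac14\bigl(-H-2(D-1)\bigr)\Bigr).
\]
The proof in Section~\ref{sec:main} uses none of these results. Inserting its outcome into the formulas above gives $H(g_n)=-4n^2-2$ and returns the classical value $\delta=-\frac13(2n-1)(2n-2)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{c-s}
S.~S. Chern and E.~Spanier, \emph{A theorem on orientable surfaces in four-dimensional space}, Comment. Math. Helv. \textbf{25} (1951), 205--209.

\bibitem{ekholm}
T.~Ekholm, \emph{Differential $3$-knots in $5$-space with and without self-intersections}, Topology \textbf{40} (2001), 157--196; arXiv:math/0002077.

\bibitem{e-t}
T.~Ekholm and M.~Takase, \emph{Singular Seifert surfaces and Smale invariants for a family of $3$-sphere immersions}, Bull. Lond. Math. Soc. \textbf{43} (2011), 251--266; arXiv:0903.0238.

\bibitem{gadgil}
S.~Gadgil, \emph{Equivariant framings, lens spaces and contact structures}, Pacific J. Math. \textbf{208} (2003), 73--84; arXiv:math/0103183.

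\bibitem{hughes}
J.~F. Hughes, \emph{Bordism and regular homotopy of low-dimensional immersions}, Pacific J. Math. \textbf{156} (1992), 155--184.

\bibitem{kinjo}
S.~Kinjo, \emph{Immersions of $3$-sphere into $4$-space associated with Dynkin diagrams of types $A$ and $D$}, Bull. Lond. Math. Soc. \textbf{47} (2015); arXiv:1309.6526.

\bibitem{k-m}
R.~Kirby and P.~Melvin, \emph{Canonical framings for $3$-manifolds}, Turkish J. Math. \textbf{23} (1999), 89--115; arXiv:math/9903056.

\bibitem{milnor}
J.~Milnor, \emph{On the immersion of $n$-manifolds in $(n+1)$-space}, Comment. Math. Helv. \textbf{30} (1956), 275--284.

\bibitem{n-p}
A.~N\'emethi and G.~Pint\'er, \emph{Immersions associated with holomorphic germs}, Comment. Math. Helv. \textbf{90} (2015), 513--541; arXiv:1404.2853.

\bibitem{smale}
S.~Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. (2) \textbf{69} (1959), 327--344.

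\bibitem{steenrod}
N.~Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem{tanabe1}
M.~Tanabe, \emph{Regular homotopy classes of links of simple singularities and immersions associated with their Dynkin diagrams}, arXiv:2405.02513.

\bibitem{tanabe2}
M.~Tanabe, \emph{Thom polynomials relative to prescribed maps around the boundary}, arXiv:2603.15010.

\bibitem{wells}
R.~Wells, \emph{Cobordism groups of immersions}, Topology \textbf{5} (1966), 281--294.

\bibitem{whitney}
H.~Whitney, \emph{On the topology of differentiable manifolds}, Lectures in Topology, University of Michigan Press, 1941, 101--141.

\end{thebibliography}
\end{document}
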